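\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\newcommand\bB{\mathbf{B}}
\newcommand\fg{\mathfrak{g}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\sA{\mathcal{A}}
\newcommand\sB{\mathcal{B}}
\newcommand\sG{\mathcal{G}}
\newcommand\sM{\mathcal{M}}
\newcommand\sU{\mathcal{U}}
\newcommand\eps{\varepsilon}
\newcommand\cov{\nabla}
\newcommand\id{\mathrm{id}}
\newcommand\dist{\operatorname{dist}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Stab{\operatorname{Stab}}
\newcommand\Vol{\operatorname{Vol}}
\newcommand\SO{\operatorname{SO}}
\newcommand\SU{\operatorname{SU}}

\begin{document}
\title[Curvature-independent Coulomb gauges]
{Curvature-independent Coulomb gauges and the size of the slice for the quotient space of connections}
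\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A slice theorem provides coordinates near a point $[A_0]$ of the quotient space of connections. In gluing and degeneration problems one needs to know how far these coordinates reach as $A_0$ moves through a non-compact family. Building on estimates of Taubes \cite{TauFrame,TauStable}, Feehan \cite{Feehan} bounded their reach from below, over four-manifolds, in terms of two numbers: the $L^2$ norm of the curvature of $A_0$ and the least positive eigenvalue of its covariant Laplacian. In this article we show that the curvature is not needed, and we find the best power of the eigenvalue. The result holds in every dimension $n\ge3$ and under a weaker closeness hypothesis, which can be verified without differentiating the connections. We also determine the exact rate at which the coordinate neighborhoods can shrink under bubbling when they are measured in the usual critical norms $L^n$ and $L^{n/2}_1$.

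\subsection{The size of the Coulomb slice}
Let $E$ be a $G$ bundle over a closed Riemannian manifold $X$, where $G$ is a compact Lie group. Given connections $A_0$ and $A$, one seeks a gauge transformation $u$ such that $b=u(A)-A_0$ is small and satisfies the \emph{Coulomb condition} $d_{A_0}^*b=0$. Let $\nu_0=\nu_0[A_0]$ be the least positive eigenvalue of $d_{A_0}^*d_{A_0}$ on sections of the adjoint bundle $\fg_E$. With $n=\dim X$ and $r_x=\dist(x,\cdot)$, Taubes' norms are
$$
\|f\|_{L^\sharp}=\sup_{x\in X}\int_X r_x^{2-n}|f|,
\qquad
\|a\|_{L^{2\sharp}}=\big\||a|^2\big\|_{L^\sharp}^{1/2}.
$$
For $n=4$, Feehan measures the distance from $[A]$ to $[A_0]$ by
\begin{align*}
D_0&=\inf\big(\|a\|_{L^{2\sharp}}+\|a\|_{L^4}+\|d_{A_0}^*a\|_{L^\sharp}+\|d_{A_0}^*a\|_{L^2}\big),\\
D_1&=\inf\big(\|a\|_{L^2_{1,A_0}}+\|d_{A_0}^*a\|_{L^\sharp}+\|d_{A_0}^*a\|_{L^2}\big),
\end{align*}
where $A_0+a$ runs over the orbit of $A$. Put
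\begin{equation}\label{eq:kappaK}
\kappa=1+\nu_0^{-1/2},\qquad K=1+\|F_{A_0}\|_{L^2}.
\end{equation}
Theorem 1.1 of \cite{Feehan} gives a Coulomb representative when $D_i$ is less than a small multiple of $\kappa^{-5}K^{-2}$. It bounds $b$ by a multiple of $\kappa^2KD_i$, in $L^{2\sharp}\cap L^4$ for $i=0$ and in $L^2_{1,A_0}$ for $i=1$.

The later results known to us weaken the norm but fix the reference connection. Wehrheim \cite[Chapter 8]{Wehrheim} treats connections which are close in $L^q$, $q>n$. Feehan and Maridakis \cite[Theorem 14]{FM} reach the critical norm $L^{n/2}_1$; see also \cite[\S3.1]{FeehanMorse}. Mrowka and Wehrheim \cite{MW} prove a slice theorem in the critical $L^2$ topology over a surface. In these theorems the radius depends on $A_0$ in an unspecified way. For the product connection on a ball, Coulomb gauges under critical hypotheses without derivatives are due to Rivi\`ere \cite{Riviere} and to Rivi\`ere and Struwe \cite{RS}, who adapted the method of Uhlenbeck \cite{Uhl}. Our concern is the dependence on $A_0$.

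\subsection{Statement of results}
Throughout, $(X,g)$ is closed and connected, of dimension $n\ge3$. We fix $q\in(n,\infty)$ and write $\sA_E$ for the space of $L^q$ connections, $\sG_E$ for the group of $L^q_1$ gauge transformations, and $\sB_E=\sA_E/\sG_E$. For a $\fg_E$-valued one-form $a$, set
\begin{align*}
\|a\|_{L^\flat}&=\|a\|_{L^{2\sharp}}+\sup_{x\in X}\int_X r_x^{1-n}|a|,\\
N(a)&=\|a\|_{L^{2\sharp}}+\inf\big\{\|h\|_{L^\flat}+\|f\|_{L^\sharp}: d_{A_0}^*a=d_{A_0}^*h+f\big\}.
\end{align*}
The choices $h=0$ and $h=a$ give, respectively,
\begin{equation}\label{eq:NBounds}
N(a)\le\|a\|_{L^{2\sharp}}+\|d_{A_0}^*a\|_{L^\sharp}
\quad\text{and}\quad
N(a)\le2\|a\|_{L^\flat}\le c\|a\|_{L^{n,1}}.
\end{equation}
Here $L^{n,s}$ denotes the Lorentz space, and the last inequality is part of Lemma \ref{lem:Lorentz}. Our main result is the following.

\begin{thm}\label{thm:Main}
There are constants $c,z>0$, depending only on $(X,g)$, for which the following is true. Let $G$ be any compact Lie group, $E$ any $G$ bundle over $X$, and $A_0$, $A=A_0+a$ any connections in $\sA_E$ with
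$$
\eps:=N(a)+\nu_0^{-1/2}\|a\|_{L^2}\le z.
$$
Then there is $u\in\sG_E$ such that $b=u(A)-A_0$ satisfies
\begin{enumerate}
\item $d_{A_0}^*b=0$;
\item $\|b\|_{L^{2\sharp}}+\|d_{A_0}u\|_{L^{2\sharp}}+\|u-\id_E\|_{C^0}\le c\eps$;
\item $\|b\|_{L^2}\le3\|a\|_{L^2}$.
\end{enumerate}
\end{thm}

In the setting of \cite{Feehan}, the radius $\kappa^{-5}K^{-2}$ improves to $\kappa^{-1}$. The curvature enters only when one estimates $b$ in other norms.

\begin{cor}\label{cor:Four}
Let $n=4$ and $k\ge2$. There are $c,z>0$, depending only on $(X,g)$, such that the following hold for all $L^2_k$ connections $A_0$ and $A$.
\begin{enumerate}
\item If $D_0<z\kappa^{-1}$, then for some $L^2_{k+1}$ gauge transformation $u$ the form $b=u(A)-A_0$ satisfies
$$
d_{A_0}^*b=0,\qquad \|b\|_{L^{2\sharp}}\le c\kappa D_0,\qquad \|b\|_{L^4}\le c\kappa K^{1/2}D_0.
$$
\item If $D_1<z\kappa^{-1}$, then for some $L^2_{k+1}$ gauge transformation $u$ we have $d_{A_0}^*b=0$ and $\|b\|_{L^2_{1,A_0}}\le c\kappa KD_1$.
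\end{enumerate}
\end{cor}

For Lorentz norms weaker than $L^{n,1}$ the radius does depend on the curvature, but only logarithmically. To state this we use the multiplier norm
$$
\|b\|_{\sM}=\sup\big\{\|\phi b\|_{L^2}:\phi\in L^2_1(X),\ \|\phi\|_{L^2_1}\le1\big\}.
$$
Up to constants, it is dominated by each of $\|b\|_{L^{n,\infty}}$ and $\|b\|_{L^{2\sharp}}$, and it dominates $\|b\|_{L^2}$. Let $p=nq/(n+q)$, so that $n/2<p<n$, and for $A_0$ of class $L^p_1$ put
$$
\Lambda=1+\log(1+\|F_{A_0}\|_{L^p}).
$$

\begin{thm}\label{thm:Log}
Let $1\le s\le\infty$. There are $c,z>0$, depending only on $(X,g)$, $G$, $q$ and $s$, for which the following is true. If $A_0$ is of class $L^p_1$ and $A=A_0+a\in\sA_E$ satisfies
$$
\eps:=\Lambda^{1-1/s}\|a\|_{L^{n,s}}+\nu_0^{-1/2}\|a\|_{L^2}\le z,
$$
then there is $u\in\sG_E$ such that $b=u(A)-A_0$ satisfies
$$
d_{A_0}^*b=0,\qquad\|b\|_{\sM}\le c\eps,\qquad\|b\|_{L^2}\le3\|a\|_{L^2}.
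$$
Moreover $\|b\|_{L^m}\le C\|a\|_{L^m}$ for $2\le m\le q$, where $C$ may also depend on $A_0$ and $m$.
\end{thm}

The cases $s=n$ and $s=n/2$ cover $L^n=L^{n,n}$ and $L^{n/2}_1\subset L^{n,n/2}$.

Smallness in $\sM$ suffices for uniqueness. Let $\hat\nu_0\le\nu_0$ be the least positive eigenvalue of $d_{A_0}^*d_{A_0}$ on sections of $\gl(E)$, and define
$$
\bB_{A_0}(\eps)=\big\{A_0+b\in\sA_E: d_{A_0}^*b=0,\ \|b\|_{\sM}+\hat\nu_0^{-1/2}\|b\|_{L^2}<\eps\big\}.
$$

\begin{thm}\label{thm:Slice}
There is $z_0>0$, depending only on $(X,g)$, such that the following hold for every $A_0\in\sA_E$.
\begin{enumerate}
\item The natural map $\bB_{A_0}(z_0)/\Stab_{A_0}\to\sB_E$ is a homeomorphism onto an open set.
\item If $\eps$ is defined with $\hat\nu_0$ in place of $\nu_0$ in Theorem \ref{thm:Main} or \ref{thm:Log}, and $z$ is small enough, then $u(A)\in\bB_{A_0}(z_0)$. This property determines $u$ up to left multiplication by $\Stab_{A_0}$. With the same change in $\kappa$, this also holds in Corollary \ref{cor:Four}, and one $u$ serves for both of its assertions.
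\end{enumerate}
\end{thm}

For $G=\SU(2)$ in its standard representation, $\hat\nu_0$ is the smaller of $\nu_0$ and the first positive eigenvalue of $X$, so the distinction is immaterial. For general $G$ it cannot be avoided, as we show in Section \ref{subsec:Hat}. The injectivity statement in \cite{Feehan} should also be read with $\hat\nu_0$: its proof \cite[Lemma 3.7]{Feehan} applies the eigenvalue inequality to a section of $\gl(E)$.

Finally, the exponents above are the best possible, even under an energy bound.

\begin{thm}\label{thm:Sharp}
Let $E$ be the product $\SU(2)$ bundle over $X$ and let $1\le s\le\infty$. There are constants $C,c_0>0$ and two sequences of pairs $(A_0,A=A_0+a)$ of smooth connections, all with $\|F_{A_0}\|_{L^{n/2}}\le C$, having the following properties. Here $b$ denotes any form $u(A)-A_0$, $u\in\sG_E$, with $d_{A_0}^*b=0$.
\begin{enumerate}
\item Along the first sequence, $\hat\nu_0\ge c_0$, $\Lambda\to\infty$, and
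$$
\|a\|_{L^{n,s}}\le C\Lambda^{1/s-1},\qquad
\|a\|_{L^{n/2}_{1,A_0}}\le C\Lambda^{2/n-1},\qquad
\|b\|_{\sM}\ge c_0.
$$
\item Along the second sequence, $\nu_0\to0$ and
$$
\|a\|_{C^0}+\|\cov_{A_0}a\|_{C^0}\le C\nu_0^{1/2},\qquad
\|b\|_{L^{2\sharp}}\ge c_0.
$$
\end{enumerate}
\end{thm}

Thus Theorem \ref{thm:Main} becomes false if $\nu_0^{-1/2}$ is replaced by a function of smaller order as $\nu_0\to0$. It also becomes false if $N(a)$ is replaced by the $L^{n/2}_1$ norm or by an $L^{n,s}$ norm with $s>1$. Likewise, $\Lambda^{1-1/s}$ cannot be replaced by a function of smaller order in Theorem \ref{thm:Log}.

\subsection{Outline of the proofs}
Section \ref{sec:Slice} contains the $L^2$ theory and proves Assertion (1) of Theorem \ref{thm:Slice}. The injectivity argument refines the one attributed to Mrowka in \cite{Feehan}. In Section \ref{sec:Norms} we truncate Taubes' norms at a length scale $\rho\ge0$, which allows Theorems \ref{thm:Main} and \ref{thm:Log} to be proved together. The logarithm arises from this truncation, as it does in the inequality of Brezis and Wainger \cite{BW}.

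Section \ref{sec:Green} gives the linear estimate. Its source is Taubes' device of integrating the identity for $d^*d|\xi|^2$ against the scalar Green's function; see \cite[Lemma 6.2]{TauFrame} and \cite[Lemma 5.3]{Feehan}. We extend it to data in divergence form and to the truncated norms.

In Section \ref{sec:Existence} we follow the segment $A_0+ta$, as in the continuity arguments of \cite{Uhl,DK,FM}, and write the gauge-fixing condition as an ordinary differential equation $\dot u=\xi u$. The pointwise inequality $|d_{A_0}u|\le\int|d_{A_0}\xi|\,dt$ then closes the estimates with first derivatives alone. Since we never commute covariant derivatives, no curvature term appears. Section \ref{sec:Sharp} constructs the examples.

\subsection{Applications}
Suppose that $n=4$, that $\nu_0$ is bounded below, and that $|F_{A_0}|\le C\lambda^{-2}$, as for a family of connections bubbling at scales no smaller than $\lambda\to0$. Theorem \ref{thm:Log} gives Coulomb gauges on an $L^4$ ball of radius comparable to $|\log\lambda|^{-3/4}$ and on an $L^2_1$ ball of radius comparable to $|\log\lambda|^{-1/2}$. Theorem \ref{thm:Main} gives them on an $L^{4,1}$ ball of fixed radius. The latter theorem applies equally to families with unbounded characteristic numbers. It also applies in dimensions $n>4$ when curvature concentrates along a set of codimension four, where one has no bound on $\|F_{A_0}\|_{L^{n/2}}$.

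\section{Preliminaries}
We regard $G$, assumed to have positive dimension, as a group of orthogonal matrices, and $E$ as the associated Riemannian vector bundle. Thus $\fg_E\subset\gl(E)$, and gauge transformations are sections of $\gl(E)$. We use the Hilbert--Schmidt norm, so that $|vw|\le|v||w|$ and multiplication by a gauge transformation is an isometry. We abbreviate $\cov=d_{A_0}$ on sections, $\cov^*=d_{A_0}^*$ and $\Delta=\cov^*\cov$. The action is $u(A)=A-(d_Au)u^{-1}$, so $u(A_0+a)=A_0+b$ means
\begin{equation}\label{eq:Action}
b=uau^{-1}-(\cov u)u^{-1},\qquad\text{that is,}\qquad\cov u=ua-bu.
\end{equation}
An equation $\cov^*a=\cov^*h+f$, with $a,h\in L^2$ and $f\in L^1$, means that $(a-h,\cov\eta)=(f,\eta)$ for all $\eta\in L^q_1$, where $(\cdot,\cdot)$ is the $L^2$ pairing. We use Kato's inequality $|d|\xi||\le|\cov\xi|$ freely. Elements of $\Ker\cov\subset L^2_1$ have constant length and hence lie in $L^q_1$. The mean of $\phi$ over a set $B$ is written $\phi_B$. Unless stated otherwise, $c$ and $z$ depend only on $(X,g)$ and may change from line to line.

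H\"older's inequality in Lorentz spaces \cite{ONeil} and the embedding $L^\ell_1\subset L^{n\ell/(n-\ell),\ell}$ \cite{Peetre} give
\begin{align}
\|\psi\phi\|_{L^\ell}&\le c_\ell\|\psi\|_{L^{n,\infty}}\|\phi\|_{L^\ell_1},\qquad1<\ell<n,\label{eq:Hardy}\\
\|\psi(\phi-\phi_B)\|_{L^2(B)}&\le c\|\psi\|_{L^{n,\infty}(B)}\|d\phi\|_{L^2(B)},\label{eq:LocalHardy}
\end{align}
where $B$ is any sufficiently small geodesic ball. After adding a constant to the Green's function $\Gamma_x=\Gamma(x,\cdot)$ of the scalar Laplacian \cite[\S4.2]{Aubin}, we have
\begin{equation}\label{eq:Green}
d^*d\,\Gamma_x=\delta_x-\Vol(X)^{-1},\quad
c^{-1}r_x^{2-n}\le\Gamma_x\le cr_x^{2-n},\quad
|d\Gamma_x|\le cr_x^{1-n}.
\end{equation}

\section{The slice theorem}\label{sec:Slice}
The first lemma explains why the eigenvalue need only be weighed against an $L^2$ norm.

\begin{lem}\label{lem:Poincare}
Let $V$ be $\fg_E$ or $\gl(E)$, and let $\mu$ be the least positive eigenvalue of $\Delta$ on $V$. If $\eta\in L^2_1(V)$ is orthogonal to $\Ker\cov$, then
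$$
\big\||b||\eta|\big\|_{L^2}\le c\big(\|b\|_{\sM}+\mu^{-1/2}\|b\|_{L^2}\big)\|\cov\eta\|_{L^2}.
$$
\end{lem}

\begin{proof}
Write $\phi=|\eta|$ as $(\phi-\phi_X)+\phi_X$. The Poincar\'e and Kato inequalities give $\|\phi-\phi_X\|_{L^2_1}\le c\|\cov\eta\|_{L^2}$, while $\phi_X\le c\|\eta\|_{L^2}\le c\mu^{-1/2}\|\cov\eta\|_{L^2}$.
\end{proof}

For $2\le m\le q$ and $1/m+1/m'=1$, let $H^m_1\subset L^m_1(\fg_E)$ and $H^m_{-1}\subset L^m_{-1}(\fg_E)=(L^{m'}_1(\fg_E))^*$ be the subspaces which annihilate $\Ker\cov$. For a $\fg_E$-valued one-form $b\in L^q$, define
$$
L_b:H^m_1\to H^m_{-1},\qquad L_b\xi=\cov^*(\cov\xi+[b,\xi]).
$$

\begin{lem}\label{lem:Invertible}
There is $z>0$ such that, if $\|b\|_{\sM}+\nu_0^{-1/2}\|b\|_{L^2}\le z$, then $L_b$ is an isomorphism and $(L_b\xi,\xi)\ge\frac12\|\cov\xi\|_{L^2}^2$ for $\xi\in H^m_1$.
\end{lem}

\begin{proof}
The inequality follows from Lemma \ref{lem:Poincare} and shows that $L_b$ is injective. Multiplication by an $L^q$ function is compact from $L^\ell_1$ to $L^\ell$ for $1<\ell\le q$, in particular for $\ell=m,m'$. As an operator $L^m_1\to L^m_{-1}$, therefore, $L_b$ is a compact perturbation of the Laplacian of a smooth connection, and it has index zero. Its range lies in $H^m_{-1}$. Since $H^m_1$ and $H^m_{-1}$ have the same finite codimension, $L_b:H^m_1\to H^m_{-1}$ has index zero too.
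\end{proof}

\begin{lem}\label{lem:Injective}
For small enough $z_0$, any $u\in\sG_E$ which carries a point of $\bB_{A_0}(z_0)$ to a point of $\bB_{A_0}(z_0)$ lies in $\Stab_{A_0}$.
\end{lem}

\begin{proof}
Let $u(A_0+b_1)=A_0+b_2$. Decompose $u=\gamma+v$ in $L^2(\gl(E))$, with $\cov\gamma=0$ and $v\perp\Ker\cov$. Since $\cov^*b_i=0$ and $\gamma$ is parallel, $\gamma b_1$ and $b_2\gamma$ are orthogonal to $\cov v$. By \eqref{eq:Action} and Lemma \ref{lem:Poincare},
$$
\|\cov v\|_{L^2}^2=(vb_1-b_2v,\cov v)\le cz_0\|\cov v\|_{L^2}^2.
$$
Hence $\cov u=\cov v=0$ if $cz_0<1$.
\end{proof}

\begin{proof}[Proof of Assertion (1) of Theorem \ref{thm:Slice}]
The set $\bB_{A_0}(z_0)$ is open in $A_0+\Ker\cov^*$. It is invariant under $\Stab_{A_0}$, which acts on $b$ by conjugation. The map in question is continuous, and it is injective by Lemma \ref{lem:Injective}. The differential of the action map $\sG_E\times\bB_{A_0}(z_0)\to\sA_E$ at $(\id_E,A_0+b)$ is $(\xi,\beta)\mapsto\beta-\cov\xi-[b,\xi]$. It is onto: to reach $\omega\in L^q$, solve $L_b\xi=-\cov^*\omega$ by Lemma \ref{lem:Invertible} and put $\beta=\omega+\cov\xi+[b,\xi]$. By equivariance the differential is onto everywhere. So the action map is open, and hence so is the induced map of quotients.
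\end{proof}

\section{Critical-exponent norms and their truncations}\label{sec:Norms}
Fix $\rho_X\in(0,1/3)$ so small that balls of radius at most $8\rho_X$ are uniformly close to Euclidean balls in normal coordinates. For $0\le\rho\le\rho_X$ put $w_x=(r_x+\rho)^{2-n}$ and
\begin{align*}
\|f\|_{\sharp,\rho}&=\sup_x\int_Xw_x|f|+\sup_x\|f\|_{L^{n/2,\infty}(B(x,\rho))},\\
\|a\|_{2\sharp,\rho}&=\big\||a|^2\big\|_{\sharp,\rho}^{1/2},\\
\|a\|_{\flat,\rho}&=\|a\|_{2\sharp,\rho}+\sup_x\int_X(r_x+\rho)^{1-n}|a|.
\end{align*}
On $L^{n/2,\infty}$ we use the norm $\sup_S\Vol(S)^{2/n-1}\int_S|f|$. For $\rho=0$ this term is absent, and we recover the norms of the Introduction. All three expressions are norms, they are monotone in the pointwise length, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Product}
\big\||a||b|\big\|_{\sharp,\rho}\le\|a\|_{2\sharp,\rho}\|b\|_{2\sharp,\rho}.
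\end{equation}
We define $N_\rho(a)$ in the same way as $N(a)$, using these norms.

\begin{lem}\label{lem:Lorentz}
We have $\|a\|_{\flat,\rho}\le c\|a\|_{L^{n,1}}$ for $\rho\ge0$. For $\rho>0$ and $1\le s\le\infty$ we have $\|a\|_{\flat,\rho}\le c_s|\log\rho|^{1-1/s}\|a\|_{L^{n,s}}$.
\end{lem}

\begin{proof}
For $0<\beta<n$, the decreasing rearrangement of $(r_x+\rho)^{-\beta}$ is at most $c(t+\rho^n)^{-\beta/n}$ on $(0,\Vol(X))$. Its norm in $L^{n/\beta,s'}$, where $1/s+1/s'=1$, is thus at most $c_s|\log\rho|^{1/s'}$. When $s'=\infty$ the norm is bounded for $\rho=0$ as well. Apply H\"older's inequality with $\beta=n-1$ and with $\beta=n/2-1$, using $L^{2,1}\subset L^2$ in the second case. The local term is controlled because $L^{n,s}\subset L^{n,\infty}$.
\end{proof}

In particular, $\|\cdot\|_{2\sharp,\rho}$ and $\|\cdot\|_{\flat,\rho}$ are continuous on $L^q$.

For $\rho>0$, choose a cover of $X$ by balls $B_i$ of radius $\rho$ with multiplicity at most $c$. On each $B_i$ the function $r_x+\rho$ varies by a factor of at most three. By \eqref{eq:LocalHardy},
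\begin{equation}\label{eq:OnBall}
\int_{B_i}|f|\phi^2\le2(\phi_{B_i})^2\int_{B_i}|f|+c\|f\|_{\sharp,\rho}\int_{B_i}|d\phi|^2.
\end{equation}
For $\rho=0$ the next lemma is the familiar form bound for potentials of Kato type; compare \cite{AS}.

\begin{lem}\label{lem:Multiplier}
For $0\le\rho\le\rho_X$ we have $\|b\|_{\sM}\le c\|b\|_{2\sharp,\rho}$.
\end{lem}

\begin{proof}
Let $W\ge0$ be bounded and nonzero, and put $v(x)=\int\Gamma_xW$. Then $d^*dv=W-W_X$, and both $v$ and $W_X$ lie between $0$ and $M=c\|W\|_{L^\sharp}$. For smooth $\phi$,
$$
\int_X\frac{(W-W_X)\phi^2}{v+M}
=\int_X\Big(\frac{2\phi\langle d\phi,dv\rangle}{v+M}-\frac{\phi^2|dv|^2}{(v+M)^2}\Big)
\le\int_X|d\phi|^2.
$$
Hence $\int W\phi^2\le c\|W\|_{L^\sharp}\|\phi\|_{L^2_1}^2$. This extends to all $\phi\in L^2_1$ by density and to all $W\ge0$ by monotone convergence. If $\rho=0$, take $W=|b|^2$.

If $\rho>0$, take $W=\sum_i(|b|^2)_{B_i}1_{B_i}$. The mean of $r_x^{2-n}$ over $B_i$ is at most $c\inf_{B_i}w_x$, so $\|W\|_{L^\sharp}\le c\|b\|_{2\sharp,\rho}^2$. Summing \eqref{eq:OnBall} with $f=|b|^2$ gives
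$$
\int_X|b|^2\phi^2\le2\int_XW\phi^2+c\|b\|_{2\sharp,\rho}^2\|d\phi\|_{L^2}^2,
$$
and the lemma follows.
\end{proof}

For a section $\xi\in L^q_1$, define the finite quantity
$$
Z_\rho(\xi)^2=\sup_x\,(|\xi|^2)_{B(x,\rho)}+\sup_x\int_Xw_x|\cov\xi|^2,
$$
where the first term means $\|\xi\|_{C^0}^2$ when $\rho=0$. For $\rho>0$ this does not bound $\xi$ pointwise, but it can take the place of the $C^0$ norm in the integrals we need.

\begin{lem}\label{lem:Weighted}
For $0\le\rho\le\rho_X$ and $x\in X$,
$$
\int_Xw_x|f||\xi|\le c\|f\|_{\sharp,\rho}Z_\rho(\xi),\qquad
\int_X(r_x+\rho)^{1-n}|h||\xi|\le c\|h\|_{\flat,\rho}Z_\rho(\xi).
$$
\end{lem}

\begin{proof}
This is immediate for $\rho=0$. For $\rho>0$ put $\phi=|\xi|$, so that $\phi_{B_i}\le Z_\rho(\xi)$. Multiplying \eqref{eq:OnBall} by $\sup_{B_i}w_x$ and summing gives $\int w_x|f|\phi^2\le c\|f\|_{\sharp,\rho}Z_\rho(\xi)^2$. The first inequality follows by Cauchy--Schwarz. For the second, the Poincar\'e inequality gives
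$$
\int_{B_i}|h|\phi\le Z_\rho(\xi)\int_{B_i}|h|+c\rho\|h\|_{L^2(B_i)}\|\cov\xi\|_{L^2(B_i)}.
$$
Multiply by $\sup_{B_i}(r_x+\rho)^{1-n}$ and sum. The last terms are estimated by Cauchy--Schwarz, using $\rho(r_x+\rho)^{1-n}\le w_x$.
\end{proof}

\section{Estimates for the covariant Laplacian}\label{sec:Green}
Call $\rho\in(0,\rho_X]$ \emph{admissible} for $A_0$ if each ball $B(x,4\rho)$ carries an $L^q_1$ trivialization in which $A_0=d+\alpha$, with
$$
\rho^{1-n/q}\|\alpha\|_{L^q(B(x,4\rho))}\le1.
$$
We declare $\rho=0$ to be admissible for every $A_0$. In statements involving an admissible $\rho$, the constants $c,z$ depend only on $(X,g)$ if $\rho=0$, and only on $(X,g)$, $G$ and $q$ if $\rho>0$.

\begin{lem}\label{lem:Admissible}
If $A_0$ is of class $L^p_1$, there is an admissible $\rho>0$ with $|\log\rho|\le c\Lambda$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.3]{Uhl}, an $L^p_1$ connection on the Euclidean unit ball whose curvature $F$ is small in $L^{n/2}$ has an $L^p_2$ trivialization in which $\|\alpha\|_{L^p_1}\le c\|F\|_{L^p}$. Recall that $L^p_1\subset L^q$ and $L^p_2\subset L^q_1$. After rescaling $B(x,4\rho)$ to the unit ball, the $L^p$ and $L^{n/2}$ norms of the curvature are at most $c\rho^{2-n/p}\|F_{A_0}\|_{L^p}$. It therefore suffices to define $\rho$ by $\rho^{2-n/p}(1+\|F_{A_0}\|_{L^p})=z$, with $z$ small.
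\end{proof}

\begin{prop}\label{prop:Linear}
Let $\rho$ be admissible for $A_0$ and let $V$ be $\fg_E$ or $\gl(E)$. If $\xi\in L^q_1(V)$ satisfies $\Delta\xi=\cov^*h+f$, then
$$
Z_\rho(\xi)+\|\cov\xi\|_{2\sharp,\rho}\le cS,\qquad
S:=\|h\|_{\flat,\rho}+\|f\|_{\sharp,\rho}+\|\xi\|_{L^2}.
$$
\end{prop}

\begin{proof}
For $0<t\le\rho_X$, let $\Gamma_{x,t}$ be the average of $\Gamma_y$ over $y\in B(x,t)$. By \eqref{eq:Green}, this is a Lipschitz function with
$$
c^{-1}(r_x+t)^{2-n}\le\Gamma_{x,t}\le c(r_x+t)^{2-n},\qquad
|d\Gamma_{x,t}|\le c(r_x+t)^{1-n},
$$
and $(d\Gamma_{x,t},d\phi)=\phi_{B(x,t)}-\phi_X$. Testing the equation with $\Gamma_{x,t}\xi$ gives
\begin{multline*}
\int_X\Gamma_{x,t}|\cov\xi|^2+\tfrac12(|\xi|^2)_{B(x,t)}\\
=\tfrac12(|\xi|^2)_X+\int_X\Big(\Gamma_{x,t}\langle h,\cov\xi\rangle+\langle h,d\Gamma_{x,t}\otimes\xi\rangle+\Gamma_{x,t}\langle f,\xi\rangle\Big).
\end{multline*}
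For $t\ge\rho$, Cauchy--Schwarz and Lemma \ref{lem:Weighted} bound the right side by $cS^2+cSZ_\rho(\xi)$. Take $t=\rho$ if $\rho>0$, and let $t\to0$ if $\rho=0$. The supremum over $x$ gives $Z_\rho(\xi)^2\le cS^2+cSZ_\rho(\xi)$, and so $Z_\rho(\xi)\le cS$. This completes the proof for $\rho=0$.

For $\rho>0$ it remains to bound $\cov\xi$ in $L^{n,\infty}(B(x,\rho))$. Rescale $B(x,4\rho)$ to radius four and use the given trivialization. Then $\|\alpha\|_{L^q}\le1$. The norms of $h$ in $L^{n,\infty}$, of $f$ in $L^{n/2,\infty}$, and of $\xi$ and $\cov\xi$ in $L^2$ are at most $cS$. The equation reads
$$
d^*d\xi=d^*h'+f',\qquad h'=h-[\alpha,\xi],\qquad
|f'|\le|f|+2|\alpha|(|h|+|\cov\xi|).
$$
For concentric balls $B'\Subset B$, $2\le m\le n$ and $1/\ell=1/m+1/n<1$, the interior Calder\'on--Zygmund estimate and real interpolation give
\begin{multline}\label{eq:CZ}
\|\xi\|_{L^{m,\infty}(B')}+\|d\xi\|_{L^{m,\infty}(B')}\\
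\le c\big(\|h'\|_{L^{m,\infty}(B)}+\|f'\|_{L^{\ell,\infty}(B)}+\|\xi\|_{L^2(B)}\big).
\end{multline}
Suppose that $\xi$ and $\cov\xi$ are bounded by $cS$ in $L^{m_0,\infty}(B)$, where $2\le m_0<n$. By the Kato and Sobolev inequalities, $\xi$ is so bounded in $L^{nm_0/(n-m_0),\infty}(B)$. Put
$$
\frac1m=\max\Big\{\frac1n,\ \frac1{m_0}-\Big(\frac1n-\frac1q\Big)\Big\}.
$$
H\"older's inequality bounds $[\alpha,\xi]$ and $h'$ in $L^{m,\infty}(B)$, and $f'$ in $L^{\ell,\infty}(B)$, by $cS$. By \eqref{eq:CZ}, $\xi$ and $\cov\xi=d\xi+[\alpha,\xi]$ are bounded by $cS$ in $L^{m,\infty}(B')$. Starting from $m_0=2$, we reach $m=n$ in a number of steps depending only on $n$ and $q$. We choose the radii so that the last ball has radius one.
\end{proof}

\section{Existence of gauge transformations via an ordinary differential equation}\label{sec:Existence}
The following statement contains both Theorem \ref{thm:Main} and Theorem \ref{thm:Log}.

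\begin{thm}\label{thm:General}
There are $c,z>0$ for which the following is true. If $\rho$ is admissible for $A_0$ and $A=A_0+a\in\sA_E$ satisfies
$$
\eps:=N_\rho(a)+\nu_0^{-1/2}\|a\|_{L^2}\le z,
$$
then there is $u\in\sG_E$ such that $b=u(A)-A_0$ satisfies
$$
\cov^*b=0,\qquad\|b\|_{2\sharp,\rho}+\|\cov u\|_{2\sharp,\rho}\le c\eps,\qquad\|b\|_{L^2}\le3\|a\|_{L^2}.
$$
If $\rho=0$, then $\|u-\id_E\|_{C^0}\le c\eps$. For $2\le m\le q$ we have $\|b\|_{L^m}\le C\|a\|_{L^m}$, with $C$ independent of $a$.
\end{thm}

\subsection{Construction of the gauge transformation}
\begin{proof}[Proof of Theorem \ref{thm:General}]
We may assume $a\ne0$. For $(t,u)\in\RR\times\sG_E$ put
\begin{equation}\label{eq:bt}
b=b(t,u)=u(A_0+ta)-A_0=t\,uau^{-1}-(\cov u)u^{-1}.
\end{equation}
Let $\sU$ be the open set on which $\|b\|_{2\sharp,\rho}+\nu_0^{-1/2}\|b\|_{L^2}<z_1$. Here $z_1\le1/2$ is small enough that Lemma \ref{lem:Invertible} applies, by way of Lemma \ref{lem:Multiplier}. It will be decreased once more below, and $z\le1/2$ is chosen afterwards. On $\sU$ we have a smooth map
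$$
\xi(t,u)=L_b^{-1}\cov^*(uau^{-1})\in H^q_1.
$$
Let $u(t)$ be the maximal solution, with graph in $\sU$, of the equation
$$
\dot u=\xi(t,u)u,\qquad u(0)=\id_E,
$$
on the Banach Lie group $\sG_E$. Let $I$ be the intersection of its domain with $[0,1]$. Differentiating \eqref{eq:bt} gives
$$
\dot b=uau^{-1}-\cov\xi-[b,\xi].
$$
Thus $\cov^*\dot b=0$, and so $\cov^*b=0$ on $I$. We also have $\frac{d}{dt}(u^{-1}\cov u)=u^{-1}(\cov\xi)u$. For $t\in I$, therefore, almost everywhere on $X$,
\begin{equation}\label{eq:Pointwise}
|\cov u|\le\int_0^t|\cov\xi|\,dt',\qquad
|b|\le|a|+|\cov u|,\qquad
|u-\id_E|\le\int_0^t|\xi|\,dt'.
\end{equation}

\emph{Step 1: the $L^2$ estimate.} Lemma \ref{lem:Invertible} gives $\frac12\|\cov\xi\|_{L^2}^2\le(uau^{-1},\cov\xi)$. With \eqref{eq:Pointwise}, this yields
\begin{equation}\label{eq:L2}
\|\cov\xi\|_{L^2}\le2\|a\|_{L^2},\quad
\|\xi\|_{L^2}\le2\nu_0^{-1/2}\|a\|_{L^2}\le2\eps,\quad
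\|b\|_{L^2}\le3\|a\|_{L^2}.
\end{equation}

\emph{Step 2: the critical estimate.} Choose $\fg_E$-valued $h$ and $f$ with $\cov^*a=\cov^*h+f$ and $\|h\|_{\flat,\rho}+\|f\|_{\sharp,\rho}\le2\eps$. Testing this equation with $u^{-1}\eta u$ shows that $\cov^*(u(a-h)u^{-1})$ is an integrable section of length at most $|f|+2|\cov u||a-h|$. Since $\cov^*b=0$, we have
\begin{equation}\label{eq:DivCurl}
\cov^*[b,\xi]=-\sum_i[b_i,\cov_i\xi]
\end{equation}
in a local orthonormal frame. The equation defining $\xi$ thus becomes
$$
\Delta\xi=\cov^*(uhu^{-1})+f_1,\qquad
|f_1|\le|f|+2|\cov u||a-h|+2|b||\cov\xi|.
$$
By \eqref{eq:bt}, $\|\cov u\|_{2\sharp,\rho}\le z_1+\eps\le1$. Also $\|a-h\|_{2\sharp,\rho}\le3\eps$. So \eqref{eq:Product} gives
$$
\|f_1\|_{\sharp,\rho}\le8\eps+2z_1\|\cov\xi\|_{2\sharp,\rho}.
$$
Apply Proposition \ref{prop:Linear} and \eqref{eq:L2}, and fix $z_1$ so small that the last term can be absorbed. We obtain
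\begin{equation}\label{eq:Critical}
Z_\rho(\xi)+\|\cov\xi\|_{2\sharp,\rho}\le c_1\eps.
\end{equation}
Now \eqref{eq:Pointwise} gives $\|\cov u\|_{2\sharp,\rho}\le c_1\eps$, and also $\|u-\id_E\|_{C^0}\le c_1\eps$ if $\rho=0$. Choosing $z\le z_1/(2c_1+8)$, we have on $I$
\begin{equation}\label{eq:Inside}
\|b\|_{2\sharp,\rho}+\nu_0^{-1/2}\|b\|_{L^2}\le(c_1+4)\eps\le z_1/2.
\end{equation}

\emph{Step 3: continuation to $t=1$.} In this step $C$ may depend on $A_0$, $\rho$ and $m$, but not on $a$ or $t$. We claim that, for $2\le m\le q$,
$$
\|\cov^*[b,\xi]\|_{L^m_{-1}}\le C\|b\|_{L^m}.
$$
If $\rho=0$, this holds because \eqref{eq:Critical} bounds $\|\xi\|_{C^0}$. If $\rho>0$, then \eqref{eq:Critical} gives $\|\cov\xi\|_{L^{n,\infty}(X)}\le C$. As $1<m'\le2<n$, inequality \eqref{eq:Hardy} gives
$$
\int_X|b||\cov\xi||\eta|\le C\|b\|_{L^m}\|\eta\|_{L^{m'}_1},
$$
and the claim follows from \eqref{eq:DivCurl}. Since $\Delta=L_0:H^m_1\to H^m_{-1}$ is invertible,
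$$
\|\xi(t)\|_{L^m_1}\le C\big(\|a\|_{L^m}+\|b(t)\|_{L^m}\big)
\le C\|a\|_{L^m}+C\int_0^t\|\xi(t')\|_{L^m_1}\,dt'.
$$
Gronwall's inequality gives $\|\xi\|_{L^m_1}+\|b\|_{L^m}\le C\|a\|_{L^m}$ on $I$.

Take $m=q$. Then $u$ and $\dot u=\xi u$ are bounded in the Banach algebra $L^q_1$, so $u(t)$ converges in $\sG_E$ as $t\to\sup I$. By \eqref{eq:Inside}, the limit of $(t,u(t))$ lies in $\sU$, and the solution continues beyond $\sup I$. Hence $I=[0,1]$, and $u(1)$ has all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Main} and \ref{thm:Log}]
Theorem \ref{thm:Main} is the case $\rho=0$. For Theorem \ref{thm:Log}, take $\rho$ from Lemma \ref{lem:Admissible}. By Lemma \ref{lem:Lorentz},
$$
N_\rho(a)\le2\|a\|_{\flat,\rho}\le c\Lambda^{1-1/s}\|a\|_{L^{n,s}}.
$$
Now apply Theorem \ref{thm:General} and Lemma \ref{lem:Multiplier}.
\end{proof}

\subsection{Sobolev estimates in dimension four}
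\begin{lem}\label{lem:Four}
In Theorem \ref{thm:Main}, suppose that $n=4$ and that $A_0$ and $A$ are of class $L^2_k$, $k\ge2$. Take $q=8$. Then $u\in L^2_{k+1}$ and, if $z$ is small enough,
\begin{align*}
\|b\|_{L^4}&\le c\big(\|a\|_{L^4}+\|\cov^*a\|_{L^2}+K^{1/2}\eps\big),\\
\|b\|_{L^2_{1,A_0}}&\le c\big(\|a\|_{L^2_{1,A_0}}+\|a\|_{L^4}^2+K\eps\big).
\end{align*}
\end{lem}

\begin{proof}
Applying $\cov^*$ to \eqref{eq:Action} gives
\begin{equation}\label{eq:Second}
\Delta u=u\cov^*a-\sum_i(\cov_iu)a_i+\sum_ib_i\cov_iu,\qquad b=uau^{-1}-(\cov u)u^{-1}.
\end{equation}
The right side lies in $L^4$, so $u\in L^4_2$. This is above the critical regularity, and the usual bootstrap gives $u\in L^2_{k+1}$.

Put $v=u-\id_E$, $P=\|\cov v\|_{L^4}^2$ and $Q=\|\cov^2v\|_{L^2}$. By Theorem \ref{thm:Main}, $\|v\|_{C^0}+\|\cov v\|_{L^2}\le c\eps$. We use two integrations by parts, as in \cite[Lemma 5.4]{Feehan}. First, $P^2=(v,\cov^*(|\cov v|^2\cov v))$ gives $P\le c\eps Q$. Second, the Bochner--Weitzenb\"ock formula for the one-form $\cov v$ gives
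$$
Q^2\le\|\Delta v\|_{L^2}^2+c\big(\|F_{A_0}\|_{L^2}P+\|F_{A_0}\|_{L^2}^2\|v\|_{C^0}^2+\|\cov v\|_{L^2}^2\big).
$$
Together they imply $Q\le c(\|\Delta v\|_{L^2}+K\eps)$. From \eqref{eq:Second},
$$
\|\Delta v\|_{L^2}\le\|\cov^*a\|_{L^2}+c\|a\|_{L^4}^2+cP.
$$
Since $P\le c\eps Q$, the last term can be absorbed once $\eps$ is below a constant independent of $K$. Thus
$$
Q\le c\big(\|\cov^*a\|_{L^2}+\|a\|_{L^4}^2+K\eps\big),\quad
P^{1/2}\le c\big(\|\cov^*a\|_{L^2}+\|a\|_{L^4}+K^{1/2}\eps\big).
$$
The lemma now follows from the pointwise bounds $|b|\le|a|+|\cov v|$ and $|\cov b|\le|\cov a|+|\cov^2v|+2|a||\cov v|+|\cov v|^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Four}]
If $D_i>0$, choose a representative $A_0+a$ which attains the infimum defining $D_i$ to within a factor of two. By \eqref{eq:NBounds} and the embedding $L^2_1\subset L^{2\sharp}\cap L^4$ \cite[Lemma 4.1]{Feehan}, we have $\eps\le c\kappa D_i$. Theorem \ref{thm:Main} and Lemma \ref{lem:Four} give the conclusions.

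If $D_i=0$, then $u_j(A)\to A_0$ in $L^2$ for some sequence $u_j$. By \eqref{eq:Action}, a subsequence of $u_j$ converges, weakly in $L^2_1$ and almost everywhere, to a $G$-valued section $u$ with $\cov u=u(A-A_0)$. This equation gives $u\in L^2_{k+1}$ and $u(A)=A_0$, so we may take $b=0$.
\end{proof}

\begin{proof}[Proof of Assertion (2) of Theorem \ref{thm:Slice}]
Replacing $\nu_0$ by $\hat\nu_0$ can only increase $\eps$. We have $\|b\|_{\sM}\le c\eps$ by Lemma \ref{lem:Multiplier}, and $\hat\nu_0^{-1/2}\|b\|_{L^2}\le3\eps$. So $u(A)\in\bB_{A_0}(z_0)$ for small $z$, and uniqueness follows from Lemma \ref{lem:Injective}. The same applies in Corollary \ref{cor:Four}, whose estimates are invariant under $\Stab_{A_0}$.
\end{proof}

\section{Optimality of the estimates}\label{sec:Sharp}
Both parts of Theorem \ref{thm:Sharp} come from one family of connections, consisting of a small bubble on a weak background. Reversing the sign of the bubble moves the connection a definite distance along the slice. Up to gauge, the same change can be made cheaply, either by a slow rotation across the neck or by a rotation of the background.

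\subsection{A family of connections}
Let $\SU(2)$ be the group of unit quaternions, acting on $\HH$ from the left. Let $e_1,e_2,e_3$ be the standard imaginary units and put $\sigma=(e_1+e_2+e_3)/\sqrt3$. We identify connections on the product bundle with their connection forms, and we ignore the constant ratio between the quaternionic and matrix norms.

Fix a small ball $U$ with center $x_0$ and normal coordinates $y$. Choose smooth, coclosed, $L^2$-orthonormal one-forms $\beta_1,\beta_2,\beta_3$ supported outside $U$; normalized codifferentials of two-forms with disjoint supports will do. Choose a nonzero smooth function $\psi$ with compact support in the unit ball of $\RR^n$, and put
$$
\beta=\beta_1e_1+2\beta_2e_2+3\beta_3e_3,\qquad
\omega_\lambda=d^*\big(\psi(y/\lambda)\,dy^1\wedge dy^2\big).
$$
The form $\omega_\lambda$ is coclosed and supported in $B(x_0,\lambda)$. As $\lambda\to0$, its pullback by $y\mapsto\lambda y$ converges smoothly to a nonzero, compactly supported, coclosed form on $\RR^n$, which is therefore not closed. Writing $\asymp$ for equality up to bounded factors, we have for small $\lambda$ and fixed $m\ge1$
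\begin{equation}\label{eq:Bubble}
\begin{gathered}
\|\omega_\lambda\|_{L^2}\asymp\lambda^{n/2-1},\qquad
\|d\omega_\lambda\|_{L^m}\asymp\lambda^{n/m-2},\\
\|\omega_\lambda\|_{\sM}\asymp\|\omega_\lambda\|_{L^{2\sharp}}\asymp1.
\end{gathered}
\end{equation}
For the lower bound in $\sM$, test with a cutoff function at scale $\lambda$.

For small parameters $\lambda^{n/2-1}\le\delta\le\tau$, define
$$
A_0=\delta\beta+\tau\sigma\omega_\lambda,\qquad
A'=\delta\beta-\tau\sigma\omega_\lambda.
$$
Until $\tau$ is fixed, $C$ denotes a constant independent of all three parameters. Both forms are coclosed. Their $L^{2\sharp}$ and $\sM$ norms are at most $C\tau$, and their $L^2$ norms are at most $C\delta$. We have $F_{A_0}=F_{\delta\beta}+\tau\sigma\,d\omega_\lambda$, which is bounded in $L^{n/2}$. The difference
$$
b'=A'-A_0=-2\tau\sigma\omega_\lambda
$$
is coclosed and commutes pointwise with $A_0$, so $d_{A_0}^*b'=0$.

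\begin{lem}\label{lem:Eigenvalue}
If $\tau$ is small, then $\delta^2/C\le\hat\nu_0\le\nu_0\le C\delta^2$ and $A'\in\bB_{A_0}(z_0)$.
\end{lem}

\begin{proof}
Write a section of $\fg_E$ as $\eta=\eta_0+\eta_1$, with $\eta_0$ constant and $\eta_1$ of mean zero. Then
$$
\cov\eta=d\eta_1+[A_0,\eta_0]+[A_0,\eta_1].
$$
The first two terms are orthogonal because $d^*A_0=0$. In $L^2$, the second has norm at least $\delta\|[\beta,\eta_0]\|_{L^2}\ge\delta|\eta_0|/C$, and the third has norm at most $C\tau\|d\eta_1\|_{L^2}$. Hence $\|\cov\eta\|_{L^2}\ge\delta\|\eta\|_{L^2}/C$ for all $\eta$. In particular the kernel on $\fg_E$ is zero, and the test section $\eta=\sigma$ gives $\nu_0\le C\delta^2$.

The space $\gl(\HH)$ is spanned by products of left and right multiplications. So $\gl(E)$ is the sum of four copies of $\RR\oplus\fg_E$, and $\hat\nu_0$ is the smaller of $\nu_0$ and the first positive eigenvalue of $X$. Finally, \eqref{eq:Bubble} gives $\|b'\|_{\sM}+\hat\nu_0^{-1/2}\|b'\|_{L^2}\le C\tau$.
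\end{proof}

When $\delta\to0$ the set $\bB_{A_0}(z_0)$ contains no $L^{2\sharp}$ ball of fixed radius. We then need a separate argument to exclude other small Coulomb representatives.

\begin{lem}\label{lem:NoSmall}
If $\tau$ is small enough, $u\in\sG_E$, and $b=u(A')-A_0$ satisfies $d_{A_0}^*b=0$, then $\|b\|_{L^{2\sharp}}>\tau^2$.
\end{lem}

\begin{proof}
Suppose that $\|b\|_{L^{2\sharp}}\le\tau^2$, and put $A''=A_0+b$. From $du=uA'-A''u$ we get $\|du\|_{L^{2\sharp}}\le C\tau$. Since $d^*A'=0$ and $|d^*A''|=|d^*b|\le C|A_0||b|$,
\begin{equation}\label{eq:FlatLaplace}
|d^*du|\le C\big((|A'|+|A''|)|du|+|A_0||b|\big).
\end{equation}
Pair $d^*du$ with $u-u_X$ and use the $\sM$ bounds on $A_0,A',A''$. This gives
$$
\|du\|_{L^2}^2\le C\tau\big(\|du\|_{L^2}+\|b\|_{L^2}\big)\|du\|_{L^2}.
$$
As $\|b\|_{L^2}\le\|du\|_{L^2}+C\delta$, it follows that $\|du\|_{L^2}\le C\tau\delta$. By \eqref{eq:FlatLaplace} we also have $\|d^*du\|_{L^\sharp}\le C\tau^2$. Proposition \ref{prop:Linear}, for the product connection and $\rho=0$, now gives
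$$
\|u-u_X\|_{C^0}+\|du\|_{L^{2\sharp}}\le C\tau^2.
$$
Let $R\in\SO(3)$ be conjugation by $u(x_0)$. These estimates show that
$$
b=RA'-A_0+\zeta,\qquad\|\zeta\|_{L^{2\sharp}}\le C\tau^2,\qquad\|\zeta\|_{L^2}\le C\tau\delta.
$$
On $U$ we have $RA'-A_0=-\tau(R\sigma+\sigma)\omega_\lambda$, so $|R\sigma+\sigma|\le C\tau$.

Next, for a constant unit section $\eta$ of $\fg_E$, the Coulomb condition gives $(b,[A_0,\eta])=0$. Here $(A_0,[A_0,\eta])=0$. The term $\zeta$ contributes at most $C\tau\delta^2$, and the bubble in $RA'$ contributes at most $C\tau^2\lambda^{n-2}\le C\tau^2\delta^2$. Hence $|(R\beta,[\beta,\eta])|\le C\tau$. Altogether,
\begin{equation}\label{eq:Rotation}
|R\sigma+\sigma|+\Big|\sum_{l=1}^3l^2\,(Re_l)\times e_l\Big|\le C\tau.
\end{equation}

The left side does not vanish anywhere on $\SO(3)$. Indeed, its second term vanishes only if $RM$ is symmetric, where $M=\diag(1,4,9)$. In that case $(RM)^2=(RM)^T(RM)=M^2$, so $RM$ commutes with $M^2$ and is diagonal. Then $R$ is diagonal, and $R\sigma=-\sigma$ would force $R=-\id\notin\SO(3)$. By compactness, \eqref{eq:Rotation} is impossible for small $\tau$.
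\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sharp}]
Fix $\tau$ so that Lemmas \ref{lem:Eigenvalue} and \ref{lem:NoSmall} hold. Choose a unit imaginary quaternion $\theta\perp\sigma$. Then $\theta\sigma\theta^{-1}=-\sigma$ and $\theta=\exp(\pi\theta/2)$.

For (1), take $\delta=\tau$ and let $\lambda\to0$. Then $\hat\nu_0$ is bounded below, and $\Lambda\asymp|\log\lambda|$ by \eqref{eq:Bubble}. We use a logarithmic cutoff, a standard tool in gluing theory \cite[\S7.2]{DK}. Let $\chi_0$ be a smooth function equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. With $r=r_{x_0}$, put
$$
\chi=\chi_0(\log r/\log\lambda),\qquad A=\exp(\pi\chi\theta/2)(A').
$$
This gauge transformation equals $\theta$ on the bubble and $1$ outside $U$, so $a=A-A_0=-(\pi/2)\theta\,d\chi$. This form is supported in the annulus $\lambda\le r\le\lambda^{1/2}$, where $A_0=0$, and it satisfies
$$
|a|+r|\cov_{A_0}a|\le Cr^{-1}|\log\lambda|^{-1}.
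$$
Integration gives the two upper bounds for $a$.

Now let $A_0+b$ be any Coulomb representative of $[A]=[A']$. If it lies in $\bB_{A_0}(z_0)$, then $|b|=|b'|$ by Lemmas \ref{lem:Injective} and \ref{lem:Eigenvalue}, and so $\|b\|_{\sM}\ge\tau/C$. Otherwise $z_0\le c(1+\hat\nu_0^{-1/2})\|b\|_{\sM}$. In both cases $\|b\|_{\sM}$ has a positive lower bound independent of $\lambda$.

For (2), take $\lambda^{n/2-1}=\delta\to0$ and let $A=\theta A'\theta^{-1}$. Then $a=\delta(\theta\beta\theta^{-1}-\beta)$ is supported outside $U$. By Lemma \ref{lem:Eigenvalue}, $\nu_0\to0$ and
$$
\|a\|_{C^0}+\|\cov_{A_0}a\|_{C^0}\le C\delta\le C\nu_0^{1/2}.
$$
Lemma \ref{lem:NoSmall} gives the lower bound for $b$.
\end{proof}

\subsection{The eigenvalue in the uniqueness statement}\label{subsec:Hat}
We close by showing that $\hat\nu_0$ cannot be replaced by $\nu_0$ in Assertion (1) of Theorem \ref{thm:Slice}. On the product $\SO(5)$ bundle, take a smooth connection $A_\infty$ with holonomy $\SO(4)$. It is fixed by $\gamma=\diag(-1,-1,-1,-1,1)$, and $\fg_E$ has no nonzero parallel sections. Take smooth connections $A_j\to A_\infty$ in $C^\infty$ with holonomy $\SO(5)$. Their stabilizers are trivial, and $\nu_0[A_j]\to\nu_0[A_\infty]>0$.

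Apply Theorem \ref{thm:Main} to $\gamma(A_j)$, with reference connection $A_j$. We obtain $u_j\to\id_E$ in $C^0$ such that $b_j=(u_j\gamma)(A_j)-A_j$ satisfies $d_{A_j}^*b_j=0$ and tends to zero in $L^{2\sharp}$. If $n=4$ it also tends to zero in $L^4$, by Lemma \ref{lem:Four}. For large $j$ we have $u_j\gamma\ne\id_E$, and so $b_j\ne0$. Thus $A_j$ and $A_j+b_j$ are distinct, gauge-equivalent points of the slice whose distance tends to zero, although $\nu_0[A_j]^{-1}$ and the curvature remain bounded.

\end{document}
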